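\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\nats}{\N_{+,\times}}
\newcommand{\trop}{\N_{\min,+}}
\newcommand{\arc}{\N_{\max,+}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Pumping lemmas for weighted automata with a linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pumping lemmas of Chattopadhyay, Mazowiecki, Muscholl and Riveros for polynomially-ambiguous min-plus and max-plus automata apply once there are enough sets of pumped factors. For sets of size $L$, their proofs need of the order of $L\log L$ sets. We show that the optimal order is $L$. We also determine the worst-case dependence on the number $s$ of states and the depth $h$ of the automaton, up to an absolute constant if $h\le s/\log s$ and up to a factor $O(\log\log s)$ in general. Answering two questions of these authors, we extend the min-plus lemma to a class containing all functions recognisable over the natural numbers, and we show that their lemma for the natural numbers holds from exponent zero.
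\end{abstract}
\maketitle

\section{Introduction}

A weighted automaton assigns a value to a word by combining the weights of its accepting runs. Over the min-plus and max-plus semirings, its expressive power depends on how many runs are allowed. Chattopadhyay, Mazowiecki, Muscholl and Riveros~\cite{CMMR}, extending~\cite{MR}, separated the resulting classes by pumping lemmas.

Their lemma for polynomially-ambiguous min-plus automata~\cite[Theorem~5.1]{CMMR} concerns a word whose pumpable factors are divided into $m$ sets of size at most $L$. If $m\ge\varphi(L)$ and pumping each set makes the value grow, then one can select a single factor from each set so that pumping the selection makes the value grow. The threshold comes from an inequality $(L/(L-1))^m>P(Lm)$, where the polynomial $P$ counts runs, so it has order $L\log L$. The max-plus lemma has the same threshold.

We find the optimal order of $\varphi$. The \emph{depth} of an automaton is the largest number of distinct states on a path. For automata with at most $s$ states and depth at most $h\le s$, we prove both lemmas with
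\[
\varphi(L)=O\bigl(\kappa(s,h)\,L\bigr),\qquad\text{where}\quad \kappa(s,h)=h\log\Bigl(\frac{2s}{h}\log 2s\Bigr).
\]
Conversely, $\varphi(L)=\Omega(hL\log(2s/h))$ is necessary for all $L\ge2$ and $s\ge h\ge2^{10}$. The implied constants are absolute. The bounds match when $h\le s/\log s$. In terms of $s$ alone they are $O(sL\log\log s)$ and $\Omega(sL)$.

We also settle two questions from~\cite{CMMR}. Its Sections~5 and~7 conjecture that the min-plus lemma holds for a wider class, containing the recognisable functions over the semiring of natural numbers. We prove this, with a linear threshold, for minima of such a function over the runs of a polynomially-ambiguous automaton. Its Section~3 asks whether the lemma for the natural numbers holds for all exponents $i\ge0$, rather than only for large ones. We prove that it does.

\emph{Related work.} The pumping results of~\cite{MR} were lifted to trees in~\cite{MNSU}. Later pumping results concern automata over fields~\cite{JMP,MPS} and Artinian semirings~\cite{MN}. We know of no earlier improvement of the threshold, and of no answer to the two questions. From~\cite{CMMR} we reuse the counting of runs, which suffices for small $L$, and the analysis of powers of idempotent tropical matrices. Ideas borrowed from other areas are credited where they are used.

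\emph{Organization.} Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:nat} treats the natural numbers. Section~\ref{sec:min} states the main theorem and reduces it to a property of unweighted automata, proved in Section~\ref{sec:cuts}. Section~\ref{sec:max} deals with the max-plus semiring, Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:conc} says what remains open.

\section{Preliminaries}\label{sec:prel}

We write $[n]=\{1,\dots,n\}$ and take $\log$ to base $2$. We use the semirings $\trop=(\N\cup\{\infty\},\min,+)$, $\arc=(\N\cup\{-\infty\},\max,+)$ and $\nats=(\N\cup\{\infty\},+,\cdot)$, where $0\cdot\infty=0$.

\subsection{Weighted automata}
A weighted automaton over a finite alphabet $\Sigma$ consists of a row vector $I$, matrices $M_a$ for $a\in\Sigma$, and a column vector $F$, indexed by a finite set of states. It computes $w\mapsto IM_wF$, where $M_{a_1\cdots a_n}=M_{a_1}\cdots M_{a_n}$. Such functions are called \emph{recognisable}. The entries different from the zero of the semiring define the underlying finite automaton. We may assume that it is \emph{trim}, meaning that every state lies on an accepting run.

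For a tropical matrix $M$, the Boolean matrix $\bar M$ records which entries are finite. Over $\nats$, the matrix $\bar M$ is obtained by replacing each positive integer by $1$, and has entries in the quotient semiring $\mathbb B_\infty=\{0,1,\infty\}$. Both maps preserve products.

An automaton is \emph{polynomially ambiguous} if its number of accepting runs on $w$ is at most a polynomial in $|w|$. By \emph{component} we mean strongly connected component. The depth equals the largest total size of a chain of components. A trim polynomially-ambiguous automaton has the following property~\cite{WS}.
\begin{itemize}
\item[(U)] Between two states of one component there is at most one path on any given word.
\end{itemize}
Indeed, two such paths extend to two cycles on the same word, and these give exponentially many runs.

\subsection{Pumping representations and cuts}
As in~\cite{CMMR}, a \emph{pumping representation} is a factorisation $w=u_0\underline{v_1}u_1\cdots\underline{v_n}u_n$ with non-empty $v_k$. A \emph{refinement} chooses an occurrence of a non-empty factor $y_k$ in each $v_k$. For $S\subseteq[n]$ and $i\ge0$, the word $w(S,i)$ is obtained by replacing $y_k$ with $y_k^i$ for all $k\in S$. A \emph{selection set} for disjoint non-empty sets $S_1,\dots,S_m$ consists of one element of each.

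A \emph{marking} of a word $u$, for a finite automaton $\cB$, consists of positions $0<t_1<\dots<t_n\le|u|$ and sets of states $B_1,\dots,B_n$. The index $k$ \emph{blocks} a run on $u$, or a part of such a run, if it visits a state of $B_k$ at position $t_k$, that is, after $t_k$ letters of $u$. A set $S\subseteq[n]$ is a \emph{cut} if every accepting run on $u$ is blocked by some $k\in S$.

\subsection{Idempotents and well-quasi-orders}
A quasi-order is a \emph{wqo} if every infinite sequence has an infinite non-decreasing subsequence. Finite products of wqos are wqos. In particular $(\N\cup\{\infty\})^d$ is one (Dickson's lemma). Maclagan~\cite[Theorem~1.2]{Mac} proved that the upward-closed subsets of $\N^d$ have no infinite antichain under inclusion. By Dickson's lemma they have no infinite strictly increasing chain either, so $\supseteq$ is a wqo on them.

\begin{lem}\label{lem:ramsey}
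Let $\mu$ be a morphism from $\Sigma^*$ to a finite monoid, let $\preceq$ be a wqo on $\Sigma^*$, and let $b:\Sigma^*\to\N$. There is $N$ such that every word of length at least $N$ has a prefix $xyz$, with $x,y,z$ non-empty, such that for some idempotent $\iota$:
\begin{enumerate}
\item $\mu(x)\iota=\mu(x)$ and $\mu(y)=\mu(z)=\iota$;
\item $x\preceq xy$;
\item $y$ is a product of at least $b(x)$ words, each with image $\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise K\H{o}nig's lemma gives an infinite word with no such prefix. By Ramsey's theorem it factorises as $x_0x_1x_2\cdots$, where $x_1,x_2,\dots$ are non-empty and have the same idempotent image $\iota$. The prefixes $p_i=x_0\cdots x_i$, for $i\ge1$, have an infinite $\preceq$-non-decreasing subsequence. Hence $p_i\preceq p_j$ for some $j>i+b(p_i)$. Taking $x=p_i$, $xy=p_j$ and $z=x_{j+1}$ gives a contradiction.
\end{proof}

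\section{Recognisable functions over $\nats$}\label{sec:nat}

The following statement is \cite[Theorem~3.1]{CMMR} with $i\ge0$ in place of $i\ge N$.

\begin{thm}[Pumping from exponent zero]\label{thm:nat}
Let $f$ be recognisable over $\nats$. There is $N$ such that every $u\underline vw$ with $|v|\ge N$ has a refinement $\hat u\underline{y}\hat w$ for which the sequence $(f(\hat uy^i\hat w))_{i\ge0}$ is constant or strictly increasing.
\end{thm}

\begin{exa}
The function $\bigl||w|_a-|w|_b\bigr|$ is not recognisable over $\nats$. For every refinement of $\underline{a^N}b^N$, its value is positive at $i=0$ and zero at $i=1$.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:nat}]
Apply Lemma~\ref{lem:ramsey} with $\mu(x)=\bar M_x$ and $b=1$, where $x\preceq x'$ means that $M_x\le M_{x'}$ entrywise. Write $v=xyzv'$ accordingly, and choose a matrix $Z$ over $\nats$ with $M_{xy}=M_x+Z$. The values $a_i=f(uxy^izv'w)$ satisfy
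\[
a_i=IM_uM_xM_{y^iz}M_{v'w}F,\qquad a_{i+1}=a_i+\delta_i,\qquad \delta_i=IM_uZM_{y^iz}M_{v'w}F.
\]
Since $\bar M_{y^iz}=\iota$ for every $i\ge0$, neither $\bar a_i$ nor $\bar\delta_i$ depends on $i$. If $a_0=\infty$ or $\delta_0=0$, the sequence is constant. Otherwise all $a_i$ are finite and all $\delta_i$ are positive.
\end{proof}

\section{Poly-min recognisable functions}\label{sec:min}

Call $f$ \emph{poly-min recognisable} if, on non-empty words,
\[
f(w)=\min\{g(\rho):\rho\text{ is an accepting run of $\cB$ on }w\},\qquad\min\emptyset=\infty.
\]
Here $\cB$ is a polynomially-ambiguous finite automaton, and $g$ is a function recognisable over $\nats$ whose alphabet is the set of transitions of $\cB$.

If $\cB$ consists of isolated states with loops on all letters, we obtain all finite minima of recognisable functions over $\nats$. These are the finite-min functions of~\cite{CMMR}. We also obtain the function of every polynomially-ambiguous automaton over $\trop$, by letting $g$ be the weight of a run. This $g$ is computed by an unambiguous min-plus automaton, so it is recognisable over $\nats$~\cite[Section~2.1]{CMMR}.

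Given a refinement and a set $S$, let $a_i=f(w(S,i))$. We call $S$ \emph{growing} if $a_0<a_1<a_2<\cdots$, and \emph{stable} if $a_0<\dots<a_j=a_{j+1}=\cdots$ for some $j\ge0$.

\begin{thm}[Pumping Lemma for poly-min recognisable functions]\label{thm:min}
Let $f$ be poly-min recognisable. There are $N$ and $C$ such that every pumping representation $w=u_0\underline{v_1}\cdots\underline{v_n}u_n$ with all $|v_k|\ge N$ has a refinement with the following properties. Every subset of $[n]$ is stable or growing. For all disjoint non-empty $S_1,\dots,S_m\subseteq[n]$ with $m\ge C\max_j|S_j|$, one of the following holds:
\begin{itemize}
\item some $S_j$ is stable;
\item some selection set is growing.
\end{itemize}
If $f$ is computed by a polynomially-ambiguous automaton over $\trop$ with at most $s$ states and depth at most $h\le s$, one can take $C=c\,\kappa(s,h)$ for an absolute constant $c$.
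\end{thm}

We give two applications before the proof.

\begin{exa}
For $w_j\in\{a,b\}^*$, let $f(w_0\#\cdots\#w_p)=\sum_j\min\{|w_j|_a,|w_j|_b\}$. The test of~\cite[Example~5.2]{CMMR} now shows that $f$ is not even poly-min recognisable. In $(\underline{a^N}\,\underline{b^N}\#)^m$ with $m\ge2C$, let $S_j$ be the $j$-th pair of factors. Pumping $S_j$ gives unbounded values, and pumping a selection set gives bounded ones.
\end{exa}

\begin{exa}
The linear threshold excludes functions that an unspecified threshold does not. For $u\in\{a,b\}^*$, let $\operatorname{sh}(u)$ be the least length of a maximal block of $b$'s, or $\infty$ if there is none. Write $w=w_0\#^{e_1}w_1\cdots\#^{e_p}w_p$, displaying the maximal blocks of $\#$'s, and put
\[
f(w)=\min\Bigl\{e_1,\dots,e_p,\ \sum_j\operatorname{sh}(w_j)\Bigr\}.
\]
This function is recognisable over $\trop$. Suppose that $f(w)<\infty$ and refine each factor to one letter. Then $f(w(S,i))$ is eventually strictly increasing if $S$ meets all $\#$-blocks and all $b$-blocks of some $w_j$. Otherwise it is eventually constant. Given $L^2+L$ disjoint sets of the first kind, of size at most $L$, we have $p\le L$. So $L$ of them serve the same $w_j$. Use these to select its $b$-blocks, and the others to select the $\#$-blocks. Thus $f$ satisfies the conclusion of~\cite[Theorem~5.1]{CMMR} with $\varphi(L)=L^2+L$.

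Now let each $w_j$ have $p$ blocks of $b$'s. For each $j$ take $p-1$ sets, each with its own factor $\underline{b^N}$ in every $b$-block of $w_j$ and its own factor $\underline{\#^N}$ in every $\#$-block. These $p^2-1$ sets have size $2p$, and none is stable under any refinement. Every selection set misses a $b$-block in each $w_j$, so it is not growing. Hence $f$ is not poly-min recognisable.
\end{exa}

The proof uses a normal form. A \emph{positive presentation} on a trim polynomially-ambiguous automaton $\cB$ consists of:
\begin{itemize}
\item a dimension $d_q\ge0$ for each state $q$;
\item for each transition $\tau$ from $p$ to $q$, a matrix $G_\tau\in\N^{d_p\times d_q}$ with a positive entry in every row and every column;
\item vectors $I_q$ and $F_q$ of $d_q$ positive integers, for initial and final states $q$ respectively.
\end{itemize}
Let $G_\pi$ be the product of the matrices along a path $\pi$. An accepting run $\rho$ from $p$ to $q$ has value $I_pG_\rho F_q$. The presented function maps a word to the least value of its accepting runs. If one dimension along a run is $0$, then all are, and the value is $0$.

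\begin{lem}\label{lem:normal}
Every poly-min recognisable function has a positive presentation.
\end{lem}

\begin{proof}
Let $I,(M_\tau),F$ compute $g$. We annotate $\cB$ with forward and backward information, as in a bimachine. The new states are the triples $(q,\alpha,\beta)$, where $\alpha$ is a row vector and $\beta$ a column vector over $\mathbb B_\infty$ with $\alpha\beta\ne\infty$. A transition $\tau=(p,a,q)$ gives the transitions
\[
(p,\alpha,\bar M_\tau\beta)\xrightarrow{a}(q,\alpha\bar M_\tau,\beta).
\]
A triple is initial if $q$ is initial and $\alpha=\bar I$. It is final if $q$ is final and $\beta=\bar F$. The new accepting runs correspond bijectively to the accepting runs $\rho$ of $\cB$ with $g(\rho)<\infty$. So the new automaton, which we trim, is polynomially ambiguous.

Call a coordinate \emph{live} at $(q,\alpha,\beta)$ if it is non-zero in both $\alpha$ and $\beta$. Restrict $I$, $M_\tau$ and $F$ to the live coordinates. The remaining entries are finite because $\alpha\beta\ne\infty$, and the restricted vectors are positive. If $r$ is live at the source of the displayed transition, then $M_\tau(r,r')\ne0$ and $\beta(r')\ne0$ for some $r'$. This $r'$ is live at the target. So every row has a positive entry, and the argument for columns is symmetric. Finally, every non-zero term in the expansion of $IM_\rho F$ uses only live coordinates, so values are preserved.
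\end{proof}

\begin{lem}\label{lem:mark}
Let $f$ have a positive presentation on $\cB$. There is $N$ such that every pumping representation of a word $w$ with all $|v_k|\ge N$ has a refinement and a marking of $w$ as follows. If $\cB$ accepts $w$, then the cuts are growing and the other sets are stable. Otherwise all sets are stable.
\end{lem}

\begin{proof}
Call a transition \emph{neutral} if its matrix is a permutation matrix, possibly of dimension $0$. A path is neutral if all its transitions are. An \emph{identity loop} is a neutral cycle whose matrix is the identity.

Let $\|G\|$ be the sum of the entries of $G$. A path $\pi$ has at most $2\|G_\pi\|$ non-neutral transitions. To see this, note that appending a transition $\tau$ never decreases $\|G_\pi\|$. It increases it if $G_\tau$ has a row sum at least $2$, because $G_\pi$ has no zero column. Hence at most $\|G_\pi\|$ transitions of $\pi$ have such a row. The same holds for columns, and all other transitions are neutral.

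\emph{The refinement.} Let $\mu(u)$ record the pairs $(p,q)$ joined by a path on $u$, together with the triples $(p,G_\pi,q)$ for the neutral paths $\pi$ from $p$ to $q$ on $u$. Under composition, this is a morphism to a finite monoid.

Let $U_u(p,q)$ be the upward closure in $\N^{d_p\times d_q}$ of the matrices of the paths from $p$ to $q$ on $u$. Put $u\preceq u'$ if $U_u(p,q)\supseteq U_{u'}(p,q)$ for all $p,q$. By Maclagan's theorem this is a wqo.

Let $K=|Q|\,(\max_qd_q)!$, where $Q$ is the set of states. Let $\sigma(x)$ be the largest $\|G_\pi\|$ for a path on $x$, or $0$ if there is none, and put $b(x)=(2\sigma(x)+1)K$. Lemma~\ref{lem:ramsey} gives $N$ and, for each $k$, a prefix $x_ky_kz_k$ of $v_k$ with an idempotent $\iota_k$. We refine $v_k$ to $y_k$. We let $t_k$ be the position just after $x_k$, and $B_k$ the set of states with no identity loop on $y_k$.

Fix $S$ and let $a_i=f(w(S,i))$. All words $w(S,i)$ with $i\ge0$ have the same image under $\mu$. If $\cB$ rejects $w$, then all $a_i$ are infinite and $S$ is stable. Assume from now on that $\cB$ accepts $w$, so that all $a_i$ are finite.

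\emph{Monotonicity.} Take an optimal run $\rho$ on $w(S,i+1)$. For $k\in S$, let $\pi_k$ be its part on $x_ky_k$. Since $x_k\preceq x_ky_k$, there is a path $\pi'_k$ on $x_k$ with the same endpoints and $G_{\pi'_k}\le G_{\pi_k}$. Replacing each $\pi_k$ by $\pi'_k$ shows that $a_i\le a_{i+1}$.

\emph{The case of equality.} Suppose that $a_i=a_{i+1}$. Make the replacements one at a time. The vectors multiplying the replaced matrix on the left and on the right are positive, so $G_{\pi'_k}=G_{\pi_k}$ for every $k\in S$. Hence $\pi_k$ has at most $2\sigma(x_k)$ non-neutral transitions.

By the choice of $b$, the path $\pi_k$ is neutral on $K$ consecutive factors of $y_k$ with image $\iota_k$. At two of their $K+1$ boundaries, both the state and the accumulated permutation agree. This state $r_k$ has an identity loop on one word with image $\iota_k$, and therefore on all such words. In particular $r_k\notin B_k$. Write $y_k=y_k'y_k''$, splitting at one of the two boundaries.

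Inserting into $\rho$ an identity loop on $y_k''y_k'$ at $r_k$ adds a copy of $y_k$ and preserves the value. Together with monotonicity, this gives $a_j=a_i$ for all $j\ge i$.

Moreover, $\rho$ visits $r_k$ between the words $x_ky_k'$ and $y_k''y_k^iz_k$. These have the same images as $x_k$ and $y_kz_k$. So some accepting run on $w$ visits $r_k$ at position $t_k$ for all $k\in S$, and $S$ is not a cut.

It follows that every cut is growing. If $S$ is not a cut, take a run on $w$ that no index of $S$ blocks, and insert identity loops on the $y_k$ for $k\in S$. This shows that $(a_i)$ is bounded. Equality must then occur, so $S$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Apply Lemmas~\ref{lem:normal} and~\ref{lem:mark}. If no $S_j$ is stable, then $w$ is accepted and all $S_j$ are cuts. Theorem~\ref{thm:cut} below gives $C$, depending only on the automaton, such that some selection set is a cut. This set is growing.

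If $f$ is computed by a polynomially-ambiguous min-plus automaton, replace each finite weight $x$ by the $1\times1$ matrix $(2^x)$. This is a positive presentation of $2^f$ on the same automaton. Since $f$ and $2^f$ have the same stable and growing sets, we get $C=c\,\kappa(s,h)$.
\end{proof}

\section{Cuts in polynomially-ambiguous automata}\label{sec:cuts}

\begin{thm}\label{thm:cut}
There is an absolute constant $c$ with the following property. Consider a marked word for a trim polynomially-ambiguous automaton with at most $s$ states and depth at most $h\le s$. Let $S_1,\dots,S_m$ be disjoint non-empty cuts of size at most $L$. If $m\ge c\,\kappa(s,h)L$, then some selection set is a cut.
\end{thm}

The elements of $S_j$ are said to have \emph{colour} $j$. A colour blocks a path if one of its indices does. A set of indices is \emph{rainbow} if its colours are distinct.

A union bound over all runs loses a factor $\log L$. We shall instead find a family of paths that overlap little, such that each is blocked by many colours and every accepting run contains one of them. The next lemma blocks such a family. It applies discrepancy rounding before the local lemma, an idea used for polychromatic colourings in~\cite{BPRS}.

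\begin{lem}\label{lem:hit}
There is an absolute constant $c_1$ as follows. Suppose that each colour has at most $L$ indices. Let $\cE$ be a family of rainbow sets of size at least $c_1L\log 2D$, with each index in at most $D$ members, where $D\ge1$. Then some rainbow set meets every member of $\cE$.
\end{lem}

\begin{proof}
Put $d=D+1$ and choose a positive integer $r=O(\log 2D)$ with $4rd^3\mathrm e^{1-r}\le1$. For $c_1$ large, all members have size at least $(2r+1)L$.

The Beck--Fiala theorem~\cite{BF} states the following. If each point of a finite set lies in at most $d$ sets of a family and $0\le p\le1$, then some set $Y$ satisfies $\bigl||Y\cap E|-p|E|\bigr|\le d$ for all sets $E$ of the family. If $L>2d$, apply this to $\cE$ together with the colour classes, with $p=d/L$. Then $Y$ has at most $2d$ indices of each colour, and at least $2dr$ indices of each member of $\cE$. After restricting to $Y$ if necessary and shrinking the members, we may thus assume that $L\le2d$ and that all members have size $rL$.

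Choose one index of each non-empty colour, uniformly and independently. A given member is missed with probability at most $(1-1/L)^{rL}\le\mathrm e^{-r}$. It shares a colour with at most $rL\cdot LD\le4rd^3$ members, itself included. Since $\mathrm e\cdot\mathrm e^{-r}\cdot4rd^3\le1$, the symmetric Lov\'asz local lemma~\cite{AS} shows that with positive probability no member is missed.
\end{proof}

The \emph{run graph} has a vertex $(q,t)$ whenever some accepting run visits $q$ at position $t$. Its edges are the steps of the accepting runs. The vertices with position $t$ form \emph{layer} $t$. Put
\[
\lambda=\lceil\log 2s\rceil,\qquad\omega=\lceil\log(2s\lambda/h)\rceil,
\]
so that $h\omega\le3\kappa(s,h)$. We decompose the run graph using Strahler numbers in both directions. This is analogous to the symmetric centroid decomposition of~\cite{GJL}.

\begin{lem}\label{lem:rank}
One can give each vertex a \emph{rank} in $[2h]$, and call at most $4h/\lambda$ ranks \emph{wide} and the others \emph{narrow}, so that:
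\begin{enumerate}
\item ranks do not decrease along edges, and they increase along edges that change component;
\item the vertices of each narrow rank induce a union of vertex-disjoint directed paths;
\item each layer has at most $s\lambda^2/h$ vertices of each narrow rank.
\end{enumerate}
\end{lem}

\begin{proof}
For a component $P$, let $a(P)$ be the largest total size of the components preceding $P$ in a chain. The vertices with state in $P$ will get ranks in $J_P=(2a(P),\,2a(P)+2|P|]$. These ranks lie in $[2h]$, and they increase when the component changes.

If $|P|\ge\lambda$, give all these vertices the same rank, a multiple of $\lambda$ in $J_P$.

If $|P|<\lambda$, work in the subgraph that they induce. Let $\alpha(v)=1$ if $v$ has no predecessor. Otherwise let $\alpha(v)$ be the maximum of $\alpha$ over the predecessors, plus one if this maximum is attained at least twice. Define $\beta$ in the same way using successors.

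We show by induction that some layer contains $\alpha(v)$ ancestors of $v$, counting $v$ as its own ancestor. The only case to check is that of two predecessors $u,u'$ with value $\alpha(v)-1$. By (U), their sets of ancestors are disjoint. Let $t\le t'$ be the layers given by induction for $u$ and $u'$. A path from layer $t$ to $u$ meets layer $t'$, which supplies one more ancestor there. Thus $\alpha\le|P|$, and symmetrically $\beta\le|P|$.

Give $v$ the rank $2a(P)+|P|+\alpha(v)-\beta(v)\in J_P$. Along an edge, $\alpha$ does not decrease and $\beta$ does not increase. This gives (1), and shows that an edge preserving the rank preserves both numbers. A vertex has at most one predecessor with the same $\alpha$, and at most one successor with the same $\beta$. Declaring all multiples of $\lambda$ wide therefore gives (2).

Finally, let $q_i$ be the total size of the components $P$ with $|P|<\lambda$ and $i\in J_P$. Then $\sum_iq_i\le2s\lambda$. We also declare wide the at most $2h/\lambda$ ranks with $q_i>s\lambda^2/h$, which gives (3).
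\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $c_2$ be a sufficiently large absolute integer and put $W=c_2\omega L$. Supersets of cuts are cuts, so it suffices to find a rainbow cut when $m=12hW$. Delete the indices without a colour and renumber the others as $1,\dots,n$. Raising $s$ to an absolute constant changes $\kappa$ by a bounded factor. We may therefore assume that $s\ge3$ and $m\le s^2L$. Then
\[
h\le n\le mL\le s^2L^2.
\]

\emph{Step 0: small $L$.} Suppose that $L\le\lambda$. Given an accepting run, divide $[n]$ into at most $h$ intervals according to the component visited at position $t_k$. By (U), the states at all positions $t_k$ are determined by three sets: the last indices of the intervals, their first states, and their last states. Since $\sum_{i\le h}\binom xi\le(\mathrm ex/h)^h$ for $x\ge h$, the number of possibilities is at most
\[
(\mathrm en/h)^h(\mathrm es/h)^{2h}\le(12\mathrm e^3c_2\,2^{5\omega})^h.
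\]
Here we used that $\omega$, $L$ and $s/h$ are at most $2^\omega$. A uniformly random selection set fails to block a given run with probability at most $\mathrm e^{-m/L}=\mathrm e^{-12c_2\omega h}$. The union bound finishes this case. From now on $L>\lambda$.

\emph{Step 1: crossings.} The \emph{level} $\ell(v)$ of a vertex is the least number of colours blocking a path from layer $0$ to $v$. It is $0$ in the first layer. It is $m$ in the last layer, because every colour is a cut. A path from $v$ to $v'$, with $v$ removed, is blocked by at least $\ell(v')-\ell(v)$ colours. In particular, the level rises by at most one along an edge.

Take the ranks of Lemma~\ref{lem:rank}. Put $W_i=W$ for narrow $i$ and $W_i=c_2\lambda L$ for wide $i$. Let $\nu(j)$ be the largest power of two dividing $j$. For integers $1\le Z_j\le\lceil\nu(j)/\lambda\rceil$, to be chosen in Step~2, set
\[
\theta_i=\sum_{j<i}W_j+W\sum_{j\le i}Z_j\qquad(i\in[2h]).
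\]
We have $\sum_jW_j\le6hW$. Also $\sum_{j\le2h}\nu(j)\le2h(\lambda+1)$, so $\sum_jZ_j\le6h$. The \emph{windows} $(\theta_i,\theta_i+W_i]$ are thus disjoint and lie in increasing order inside $(0,m]$.

A \emph{crossing} of rank $i$ is a path of vertices of rank $i$ that starts at level $\theta_i$, ends at level $\theta_i+W_i$, and has all its other levels strictly in between. Its \emph{body} is the path without its first vertex. The body is blocked by at least $W_i$ colours. By Lemma~\ref{lem:rank}(2), a narrow crossing is determined by any vertex of its body. So the bodies of narrow crossings are disjoint.

Every accepting run contains a crossing. Indeed, take its first vertex $v$ with $\ell(v)\ge\theta_i+W_i$, where $i$ is the rank of $v$. The first vertex of rank $i$ on the run has level at most $\theta_i$, since it either lies in layer $0$ or follows a vertex of some rank $j<i$ and level below $\theta_j+W_j$. Now start at the last vertex before $v$ with level at most $\theta_i$, and end at $v$.

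It remains to block all crossings by a rainbow set.

\emph{Step 2: choosing the windows.} Choose the $Z_j$ uniformly and independently. Using randomness on all dyadic scales to limit coincidences is an idea from the theory of unpredictable paths~\cite{BPP,HM}.

Fix an index $k$. Its \emph{load} is the number of vertices of layer $t_k$ that have a narrow rank and whose level lies in the window of that rank. The load bounds the number of bodies of narrow crossings blocked by $k$. Let $A_i$ be the event that a vertex of rank $i$ contributes to the load. It depends only on $Z_1,\dots,Z_i$.

For $0\le i<i'$, there is $j\in(i,i']$ with $\nu(j)>(i'-i)/2$. If $i'$ is narrow and all variables other than $Z_j$ are fixed, a given level lies in window $i'$ for at most one value of $Z_j$. Hence
\[
\sum_{i'>i}\Pr[A_{i'}\mid Z_1,\dots,Z_i]\le\sum_{d=1}^{2h}\frac{s\lambda^2}{h}\cdot\frac{2\lambda}{d}\le\frac{4s\lambda^4}{h}=:\eta.
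\]
Let $X$ count the events $A_i$ that occur, and let $r=4\lambda$. Summing successively over the last index gives
\[
\mathbb E\binom Xr=\sum_{i_1<\dots<i_r}\Pr[A_{i_1}\cap\dots\cap A_{i_r}]\le\eta^r.
\]
As $\binom Xr\ge(X/r)^r$ for $X\ge r$, we get $\Pr[X\ge2r\eta]\le2^{-r}\le s^{-4}$. Outside this event the load is at most
\[
2r\eta\cdot s\lambda^2/h=32(s/h)^2\lambda^7\le2^{7\omega}.
\]

We can therefore fix the $Z_j$ so that at most $n/s^4\le L^2/s^2$ indices have load above $2^{7\omega}$. Call a narrow crossing \emph{spoiled} if more than $L$ such indices block its body. Each index blocks at most $s$ bodies of narrow crossings, so at most $L/s$ crossings are spoiled.

For every other narrow crossing, choose a rainbow set of $W-L$ indices, each of which blocks its body and has load at most $2^{7\omega}$. These sets form a family $\cE_1$. Each index lies in at most $\min\{s,2^{7\omega}\}$ of its members.

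\emph{Step 3: wide crossings.} A \emph{piece} over an interval $[k,k']\subseteq[n]$ is a path from layer $t_k$ to layer $t_{k'}$ within one component. By (U), there are at most $s^2$ pieces over each interval.

Put $K=s^5L$. An interval contained in $[n]$ is \emph{long of scale} $a\ge0$ if it has the form $(j2^aK,(j+1)2^aK]$. It is \emph{short} if it has the form $(iL,i'L]$ and lies within some $(jK,(j+1)K]$. We use the same words for the pieces over it. Every interval is a disjoint union of at most $2L$ single indices, at most two short intervals, and at most two long intervals of each scale. To see this, round its ends inwards to multiples of $L$, then to multiples of $K$, and decompose what remains into maximal dyadic intervals.

Call a long piece of scale $a$ \emph{heavy} if at least $L/2^a$ colours block it. Consider a wide crossing that contains no heavy piece. Decompose the interval of indices whose layers meet its body. The single indices account for at most $2L$ blocking colours, and the long pieces for at most $\sum_a2L/2^a=4L$. So the body contains a short piece blocked by at least $(c_2\lambda-6)L/2$ colours.

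For each short piece blocked by that many colours, choose one blocking index of each such colour. These rainbow sets form a family $\cE_2$. An index lies in at most $s^{10}$ short intervals, and hence in at most $s^{12}$ members of $\cE_2$.

\emph{Step 4: the selection.} It suffices to block all heavy pieces and all spoiled crossings, and to meet all members of $\cE_1$ and $\cE_2$.

The number of long pieces of scale at least $a$ is at most
\[
\sum_{a'\ge a}\frac{s^2n}{2^{a'}K}\le\frac{2L}{s2^a}\le\frac{L}{2^a}.
\]
Process the heavy pieces in order of decreasing scale, selecting for each a blocking index of an unused colour. This is possible because fewer than $L/2^a$ colours have been used when a piece of scale $a$ is reached. Then treat the spoiled crossings in the same way. This is possible too, since each has at least $W$ blocking colours and at most $3L/s\le L$ colours are used in total.

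Delete the used colours. For $c_2\ge16$, the members of $\cE_1$ keep at least $c_2\omega L/4$ indices, and those of $\cE_2$ at least $c_2\lambda L/4$. Assign each remaining colour to $\cE_1$ or to $\cE_2$ by an independent fair coin. By Hoeffding's inequality, a member of size $x$ has fewer than $x/4$ colours assigned to its own family with probability at most $\mathrm e^{-x/8}\le\mathrm e^{-c_2L/32}$. As $L>\lambda$, the number of members is at most
\[
n(s+s^{12})\le2s^{14}L^2\le2^{16L}.
\]
For $c_2\ge512$, some assignment therefore leaves every member a quarter of its indices.

The members of the two families now have sizes at least $c_2\omega L/16$ and $c_2\lambda L/16$, respectively. For $c_2$ large, Lemma~\ref{lem:hit} applies to $\cE_1$ with $D=2^{7\omega}$ and to $\cE_2$ with $D=2^{12\lambda}$. The two resulting sets and the greedy selection use disjoint sets of colours. Their union is a rainbow cut.
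\end{proof}

\section{A pumping lemma for the max-plus semiring}\label{sec:max}

We recall two notions from~\cite[Section~6]{CMMR}. A refinement is \emph{linear} for $f:\Sigma^*\to\N$ if, for every $S$, the difference $f(w(S,i+1))-f(w(S,i))$ is eventually equal to a constant $\Delta(S)$. The set $S$ is \emph{decomposable} if $\Delta(S)=\sum_{k\in S}\Delta(\{k\})$.

\begin{thm}[Pumping Lemma for polynomially-ambiguous automata over $\arc$]\label{thm:max}
Let $f:\Sigma^*\to\N$ be computed by a polynomially-ambiguous automaton over $\arc$ with at most $s$ states and depth at most $h\le s$. There is $N$ such that every pumping representation with all $|v_k|\ge N$ has a linear refinement with the following property. For all disjoint non-empty $S_1,\dots,S_m$ with $m\ge c\,\kappa(s,h)\max_j|S_j|$, one of the following holds:
\begin{itemize}
\item some $S_j$ is decomposable;
\item some selection set is not decomposable.
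\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:ramsey}, we can refine so that $\bar D_k$ is idempotent for each $D_k=M_{y_k}$. We first describe the powers of $D_k$, following~\cite[Lemma~5.4]{CMMR}. The graph of $\bar D_k$ is transitive. It has no cycle through distinct states $r,r'$, as this would give two paths from $r$ to $r$ on $y_k^2$, contrary to (U).

A walk in this graph is thus a simple path with loops. For a given simple path and a given length, it is best to take all loops at a state of largest loop weight. So if $\bar D_k(p,q)=1$, then for $i\ge s$ the entry $D_k^i(p,q)$ is a maximum of finitely many affine functions of $i$. It is eventually affine, with slope
\[
\max\{D_k(r,r):\bar D_k(p,r)=\bar D_k(r,q)=1\}.
\]

Let $u=w([n],2)$, and let $t_k$ be the position between the two copies of $y_k$. For an accepting run $\rho$ on $u$, let $r_k(\rho)$ be its state at $t_k$. Expand $f(w(S,i))$ as a maximum over the states before and after the powers of the $y_k$. By idempotency, the feasible choices of these states are the same for all $i\ge1$, and the same as for $u$. Hence the refinement is linear, and
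\[
\Delta(S)=\max_\rho\sum_{k\in S}D_k\bigl(r_k(\rho),r_k(\rho)\bigr).
\]
The $k$-th summand is always at most $\Delta(\{k\})$. Mark $u$ with $B_k=\{r:D_k(r,r)<\Delta(\{k\})\}$. Then $S$ is decomposable exactly when it is not a cut, and Theorem~\ref{thm:cut} applies.
\end{proof}

\section{Lower bounds on the threshold}\label{sec:lower}

\begin{thm}\label{thm:lower}
There is an absolute constant $c'>0$ such that, for all $s\ge h\ge2^{10}$, there are polynomially-ambiguous automata over $\trop$ and $\arc$ with at most $s$ states and depth at most $h$ that have the following property. For all $N\ge1$ and $L\ge2$, there is a pumping representation with factors of length $N$, partitioned into at least $c'hL\log(2s/h)$ sets of size $L$, such that for every refinement:
\begin{itemize}
\item over $\trop$, pumping any set of the partition gives finite unbounded values, and pumping any selection set gives bounded values;
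\item over $\arc$, no set of the partition is decomposable, and every selection set is.
\end{itemize}
\end{thm}

Thus both alternatives of Theorems~\ref{thm:min} and~\ref{thm:max} fail, even in the eventual form in which they are stated in~\cite{CMMR}.

\begin{proof}
Let $d=\lfloor h/2^{10}\rfloor$, $r=\lfloor\frac1{10}\log(s/d)\rfloor\ge1$ and $K=7r^2$. Then $dr=\Omega(h\log(2s/h))$.

There is a family $\mathcal F$ of at most $2^{8r}$ subsets of $[K]$ such that, for all disjoint $A,A'\subseteq[K]$ of size at most $2r$, some $T\in\mathcal F$ avoids $A$ and contains $A'$. Indeed, $2^{8r}$ independent uniform subsets fail for a given pair with probability at most $\exp(-16^r)$, and there are at most $3^K<\exp(16^r)$ pairs.

\emph{The automata.} We first build a min-plus automaton over $\{a,b_1,\dots,b_K\}$. Its states are $p$, $q$, and $T_1,T_2,T_3$ for each $T\in\mathcal F$. The states $p$ and $T_1$ are initial, and $q$ is final. It has the following transitions:
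\begin{itemize}
\item loops of weight $0$ on all letters at $p$, $T_2$ and $q$;
\item a loop on each $b_i$ at $T_1$, of weight $1$ if $i\in T$ and $0$ otherwise;
\item a loop on each $b_i$ at $T_3$, of weight $0$ if $i\in T$ and $1$ otherwise;
\item transitions $p\to T_1\to T_2\to T_3\to q$ and $T_1\to T_3$ on $a$, of weight $0$.
\end{itemize}
Consider a word $u_1a\cdots u_La$ whose \emph{blocks} $u_t$ contain no $a$. An accepting run chooses $T$ and two blocks $t<t'$. It pays for the letters $b_i$ of $u_t$ with $i\in T$, and for those of $u_{t'}$ with $i\notin T$.

Join $d$ copies in series, by transitions of weight $0$ on a new letter $\#$ from the final state of each copy to the initial states of the next. Keep only the initial states of the first copy and the final state of the last. Call the resulting function $f$.

For the max-plus automaton, replace each weight $x$ on a letter $b_i$ by $1-x$. Add an isolated initial and final state with loops of weight $0$, so that all values lie in $\N$. On words with $f(w)<\infty$ it computes $\sum_i|w|_{b_i}-f(w)$.

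All components are singletons, so both automata are polynomially ambiguous. They have depth $5d\le h$ and at most $d(3\cdot2^{8r}+2)+1\le d\,2^{10r}\le s$ states.

\emph{The word.} For $j\in[rL]$, let its \emph{type} $\tau(j)\in[K]$ be congruent to $j$ modulo $K$. Take $d$ copies, separated by $\#$, of
\[
\Bigl(\underline{b_{\tau(1)}^N}\ \underline{b_{\tau(2)}^N}\cdots\underline{b_{\tau(rL)}^N}\ a\Bigr)^L.
\]
For each copy and each $j$, the $j$-th factors of its $L$ blocks form one set. This gives $drL$ sets of size $L$. Every accepting run of the min-plus automaton pays for a factor of each set: in block $t$ if $\tau(j)\in T$, and in block $t'$ otherwise. So pumping any of these sets makes $f$ unbounded.

Now fix a selection set and one copy. The copy contains $rL$ selected factors, so more than $L/2$ of its blocks contain at most $2r$ of them. Fix one such block. There remain at least $\lfloor L/2\rfloor\ge L/3$ others. Each selected factor in the fixed block shares its type with fewer than $rL/K$ other selected factors of this copy. These lie in at most $2r^2L/K<L/3$ blocks in total.

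Hence there are blocks $t<t'$ whose sets $A,A'$ of selected types are disjoint and have size at most $2r$. Choose $T\in\mathcal F$ avoiding $A$ and containing $A'$. Doing so in every copy gives a run that pays for no selected factor. So pumping the selection set leaves $f$ bounded.

Finally, $f(w(S,i))$ is a minimum of finitely many non-decreasing affine functions of $i$. For the max-plus automaton every refinement is therefore linear, and $\Delta(S)\le\sum_{k\in S}|y_k|$, with equality exactly when $f(w(S,i))$ is bounded. Equality holds for selection sets, and hence for singletons. It fails for the sets of the partition. This proves the second item.
\end{proof}

\section{Conclusion}\label{sec:conc}

The optimal threshold in the pumping lemmas for polynomially-ambiguous min-plus and max-plus automata is linear in $L$. For $L\ge2$ and $2^{10}\le h\le s/\log s$, its worst-case value is
\[
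\Theta\bigl(hL\log(s/h)\bigr).
\]
For larger depth our bounds differ by a factor $O(\log\log s)$, and we do not know whether $O(sL)$ always suffices.

The min-plus lemma holds for all poly-min recognisable functions, and pumping can start at exponent zero. The constant $N$ in these results comes from a compactness argument, and we give no bound on it. An extension of the max-plus lemmas to a class containing the recognisable functions over $\nats$ is also suggested in~\cite{CMMR}. It would need a different statement, since $|w|^2$ admits no linear refinement.

\end{document}
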